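# A short proof of Shvartsman's weak finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shvartsman proved that convex constraints on the jets of a $C^{k,\omega}$ function on a finite set can be tested on subsets of at most $2^{\min\{\ell+1,\dim\mathcal P_k\}}$ points, where $\ell$ bounds the dimensions of the constraints. We give a short, self-contained proof. One affine dependence produces two partial solutions with a common Taylor polynomial, and cutoff functions glue them together. The proof uses no extension theorem, spanning tree or duality.

## 1. The theorem

Fix $k\ge0$, $n\ge1$ and a continuous concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. Such a function is nondecreasing. Let $[f]_\omega$ be the least $L$ such that $|f(x)-f(y)|\le L\,\omega(|x-y|)$ for all $x,y\in\mathbb R^n$. The space $C^{k,\omega}(\mathbb R^n)$ consists of the $C^k$ functions with finite norm
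$$
\|F\|=\sum_{|\alpha|\le k}\sup|D^\alpha F|+\sum_{|\alpha|=k}[D^\alpha F]_\omega .
$$
Let $\mathcal P_k$ be the space of polynomials of degree at most $k$ on $\mathbb R^n$, and let $T_xF\in\mathcal P_k$ be the Taylor polynomial of $F$ at $x$. We write $B(a,r)$ for a closed Euclidean ball. Constants $C$ and $C_0$ depend only on $k$ and $n$.

Given sets $G(x)\subset\mathcal P_k$, we say that $F\in C^{k,\omega}(\mathbb R^n)$ **fits** a set $X$ if $T_xF\in G(x)$ for all $x\in X$.

**Theorem** (Shvartsman [7, Theorem 1.8]). *Let $S\subset\mathbb R^n$ have $m$ points. For each $x\in S$, let $G(x)\subset\mathcal P_k$ be a convex set of dimension at most $\ell$. Put*
$$d=\min\{\ell+1,\ \dim\mathcal P_k\}.$$
*Suppose that every subset of $S$ with at most $2^d$ points is fitted by a function of norm at most $1$. Then $S$ is fitted by a function of norm at most $\gamma_m$, where $\gamma_m$ depends only on $k$, $n$ and $m$.*

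This is the main result of [7]. We prove it with
$$\gamma_m=C_0^{\,m}(m!)^{k+1},\qquad C_0\ge1.$$
The sets $G(x)$ need not be closed, bounded or symmetric, and $\omega$ need not be normalized. As explained in [7], the theorem lowers the finiteness numbers in Fefferman's finiteness theorems [2, 3] to at most $2^{\dim\mathcal P_k}$.

### Previous proofs

I know of two earlier approaches.

1. **Shvartsman [7].** The Whitney–Glaeser extension theorem turns the problem into a Lipschitz selection problem for a specially constructed metric on $\mathcal P_k\times\mathbb R^n$. A result quoted from [6] supplies a spanning tree of controlled distortion with a vertex of degree at least $\log_2m$. Helly's theorem is applied to auxiliary convex sets attached to the branches at that vertex. The resulting estimates are then chained along paths in the tree.

2. **Bierstone–Milman [1] and Jiang–Luli–O'Neill [4].** Bierstone and Milman independently obtained the number $2^{\dim\mathcal P_k}$ for interpolation. Jiang, Luli and O'Neill extended their method to convex sets of vector-valued $k$-jets in the $C^{k+1}$ norm, without the refinement involving $\ell$. Their proof uses Whitney's extension theorem, clustering trees with reference points, dual norms, approximation by polytopes and linear programming duality.

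### What is new

The contribution is the proof. We apply the argument from Radon's proof of Helly's theorem [5] directly to the functions given by the induction hypothesis. It yields just two functions, which between them fit all of $S$ and which have the same jet at one point. They can be glued by the explicit formula (4) below.

This removes the need for polynomial fields, and with them the extension theorem, the jet metric, the auxiliary convex sets and the chain estimates. The tree theorem is replaced by cutting a set in two $d+1$ times. Sections 2 and 3 contain the whole proof and assume only calculus and linear algebra.

Several ideas are borrowed. Induction on $m$, with convexity used at a point having logarithmically many branches, is Shvartsman's strategy [6, 7]. Nested clusters appear in [1, 4], as does a linear dependence among branches, there in the dual space. Lemma 2 is a standard estimate of Whitney type.

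## 2. Two elementary lemmas

**Lemma 1.** *Let $S\subset\mathbb R^n$ have $m>2^d$ points. Then there are a point $a\in S$, disjoint nonempty sets $A_1,\dots,A_{d+1}\subset S\setminus\{a\}$ and numbers $r_i>0$ such that*
$$
A_i\subset B(a,r_i),\qquad \operatorname{dist}(A_i,\,S\setminus A_i)\ge r_i/m .
$$

*Proof.* Any $X\subset S$ of diameter $r>0$ splits into two nonempty parts at distance at least $r/m$. Indeed, take $p,q\in X$ with $|p-q|=r$. The numbers $|x-p|$, $x\in X$, include $0$ and $r$, and there are at most $m$ of them. So two consecutive ones differ by at least $r/m$, and we split $X$ at this gap.

Start with $S_0=S$. At step $i$, put $r_i=\operatorname{diam}S_{i-1}$ and split $S_{i-1}$ in this way into $S_i$ and $A_i$, with $\#S_i\ge\#A_i$. Since $\#S_{i-1}>2^{d+1-i}\ge1$, this is possible for $i=1,\dots,d+1$. Choose any $a\in S_{d+1}$.

We have $A_i\cup\{a\}\subset S_{i-1}$, so $A_i\subset B(a,r_i)$. Each point of $S\setminus A_i$ was separated from $A_i$ at some step $j\le i$, so its distance from $A_i$ is at least $r_j/m\ge r_i/m$. ∎

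The second lemma says that a function with zero jet at $a$ can be cut off around $a$ at any scale, at a cost independent of the scale.

**Lemma 2.** *Let $\chi\in C^\infty(\mathbb R^n)$ be supported in $B=B(a,r)$, with $|D^\alpha\chi|\le Lr^{-|\alpha|}$ for $|\alpha|\le k+1$. If $H\in C^{k,\omega}(\mathbb R^n)$ and $T_aH=0$, then $\|\chi H\|\le CL\|H\|$.*

*Proof.* We may assume $L=\|H\|=1$. Since $T_aH=0$, Taylor's formula gives
$$
\sup_B|D^\beta H|\le Cr^{\,j-|\beta|}\max_{|\mu|=j}\,\sup_B|D^\mu H|
\qquad(|\beta|\le j\le k). \tag{1}
$$
The maximum on the right is at most $1$. For $j=k$ it is also at most $\omega(r)$.

For $|\alpha|\le k$, the Leibniz rule writes $D^\alpha(\chi H)$ as a sum of at most $2^k$ products $uv$, where $u=D^{\alpha-\beta}\chi$ and $v=D^\beta H$. Taking $j=|\alpha|$ in (1) gives $|uv|\le C$.

It remains to show that $[uv]_\omega\le C$ when $|\alpha|=k$. Let $x,y\in B$, and put $t=|x-y|$ and $s=k-|\beta|$. Since $t\le2r$, concavity gives
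$$
(t/r)\,\omega(r)\le2\omega(t/2)\le2\omega(t). \tag{2}
$$
By the hypothesis on $\chi$ and by (1) with $j=k$,
$$
|u(x)|\le r^{-s},\qquad |u(x)-u(y)|\le Ct\,r^{-s-1},\qquad |v(y)|\le Cr^s\omega(r).
$$
Also $|v(x)-v(y)|\le Cr^s\omega(t)$. For $s=0$ this holds because $\|H\|=1$. For $s\ge1$ it follows from (2), since (1) gives $|\nabla v|\le Cr^{s-1}\omega(r)$ on $B$. Using (2) again,
$$
|(uv)(x)-(uv)(y)|\le|u(x)|\,|v(x)-v(y)|+|u(x)-u(y)|\,|v(y)|\le C\omega(t).
$$
Finally, $uv$ vanishes on $\partial B$ and outside $B$. If $x\in B$ and $y\notin B$, we may therefore replace $y$ by a point of $\partial B$ on the segment $[x,y]$. So the bound holds for all $x,y$. ∎

## 3. Proof of the theorem

We use induction on $m$. For $m\le2^d$ there is nothing to prove. Let $m>2^d$, take $a$, $A_i$ and $r_i$ from Lemma 1, and put $A_0=\{a\}$. By induction, for each $i=0,\dots,d+1$ there is a function $F_i$ that fits $S\setminus A_i$ and has $\|F_i\|\le\gamma_{m-1}$.

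**Step 1: two partial solutions with a common jet.** Consider the $d+2$ polynomials $T_aF_0,\dots,T_aF_{d+1}$. For $i\ge1$ we have $T_aF_i\in G(a)$, so all $d+2$ lie in an affine subspace of $\mathcal P_k$ of dimension at most $\min\{\ell+1,\dim\mathcal P_k\}=d$. Hence there are real numbers $c_i$, not all zero, with
$$
\sum_i c_i=0,\qquad \sum_i c_i\,T_aF_i=0 .
$$
Multiplying by a nonzero constant, we arrange that $c_0\le0$ and $\sum_i|c_i|=2$. Put
$$
I=\{i:c_i>0\},\qquad A=\bigcup_{i\in I}A_i,\qquad
U=\sum_{i\in I}c_iF_i,\qquad V=\sum_{j\notin I}|c_j|F_j .
$$
Then $0\notin I$. Both $U$ and $V$ are convex combinations, so their norms are at most $\gamma_{m-1}$.

Each $F_i$ with $i\in I$ fits $S\setminus A$. Each $F_j$ with $j\notin I$ fits $A$, because $A$ is disjoint from $A_j$. Since the sets $G(x)$ are convex, we conclude that
$$
U\text{ fits }S\setminus A,\qquad V\text{ fits }A,\qquad T_a(V-U)=0. \tag{3}
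$$

**Step 2: gluing.** For $i\in I$ put $\delta_i=r_i/(4m)$. Let $\chi_i$ be the indicator function of the $2\delta_i$-neighbourhood of $A_i$, convolved with a standard mollifier of radius $\delta_i$. By Lemma 1, $\chi_i$ equals $1$ near $A_i$, vanishes near $S\setminus A_i$, and is supported in $B(a,2r_i)$. Moreover,
$$
|D^\alpha\chi_i|\le C\delta_i^{-|\alpha|}\le Cm^{k+1}(2r_i)^{-|\alpha|}\qquad(|\alpha|\le k+1).
$$
Define
$$
F=U+\sum_{i\in I}\chi_i\,(V-U). \tag{4}
$$
Then $F=V$ near $A$ and $F=U$ near $S\setminus A$, so $F$ fits $S$ by (3). Also by (3), Lemma 2 applies to each term of the sum. Therefore
$$
\|F\|\le\gamma_{m-1}+(d+1)\,Cm^{k+1}\cdot2\gamma_{m-1}\le C_0\,m^{k+1}\gamma_{m-1}=\gamma_m .
$$
Here $C_0$ depends only on $k$ and $n$, because $d\le\dim\mathcal P_k$. ∎

## 4. Remarks

These remarks are not needed for the proof.

**Other spaces.** The same argument covers three variants.

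- For functions with values in $\mathbb R^D$, take $d=\min\{\ell+1,D\dim\mathcal P_k\}$ and let the constants depend on $D$.
- For the homogeneous seminorm $\sum_{|\alpha|=k}[D^\alpha F]_\omega$, note that the bound on $[uv]_\omega$ in Lemma 2 uses only this seminorm of $H$.
- For the $C^{k+1}$ norm or seminorm, with constraints still on $k$-jets, (1) holds for $j\le k+1$. Lemma 2 then follows from the bound on $|uv|$ alone.

In particular, the argument also proves the weak finiteness theorem of Jiang, Luli and O'Neill [4, Theorem 1.4], without the restriction $\operatorname{diam}S\le1$.

**The constant must depend on $m$.** Take $n=1$, $k\ge1$, $\omega(t)=t$ and $S=\{0,1/q,2/q,\dots,1\}$. Let $G(0)=\{0\}$ and $G(1)=\{c\}$. At the other points, let $G(x)$ be the set of constant polynomials.

Any $N$ points of $S$ leave a gap in $[0,1]$ of length at least $1/(N+1)$. A smooth step from $0$ to $c$ inside that gap fits them, and has norm at most $1$ if $c=c(k,N)>0$ is small. But if $F$ fits all of $S$, Taylor's formula gives $|F'|\le q^{-k}\|F\|$ on $[0,1]$, so $\|F\|\ge cq^k$. Thus, for arbitrary convex sets of jets, testing subsets of a fixed size cannot give a bound independent of $m$.
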